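\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{physics}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}

\title{Optimal single-photon gyroscope without a phase reference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper presents a theoretical design for a photon-counting fibre gyroscope in which broadband light recirculates in the coil while the dark port is partially tapped. For a coil of transmission $\eta$, the Fisher information on the Sagnac phase per launched photon rises from the single-pass value $\eta$ to $\eta^m[m^2+\eta/(1-\eta)^2]$, with $m=\lceil\eta/(1-\eta)\rceil$. At every $\eta$ this exceeds the best multi-pass gyroscope, even one fed with infinitely squeezed light. We prove that, without a reference for the reciprocal phase of the coil, no control of a single photon and no passive network fed with classical light can do better. The scheme always collects at least $2/e$ of the ultimate quantum limit, and it approaches that limit when bright pulses are launched together with squeezed vacuum.
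\end{abstract}

\section{Introduction}

Sagnac interferometry \cite{sagnac} owes its stability to reciprocity. The two counter-propagating waves acquire the same large and fluctuating propagation phase, which drops out of the fringe. A fibre-optic gyroscope (FOG) can therefore use broadband light and kilometres of unstabilised fibre \cite{lefevre}. The same property has made it a natural platform for rotation sensing with single photons \cite{bertocchi} and entangled pairs \cite{fink}, up to the observation of the rotation of the Earth \cite{silvestri}.

Sgobba et al.\ \cite{sgobba} operated a 2~km FOG with one arm of a down-conversion source. They reported a delay uncertainty of 249~zs at 72~s, and 26~zs at $10^4$~s in a differential measurement. Their readout saturates the Cram\'er-Rao bound for a Fisher information of $\omega_0^2$ per detected photon, where $\omega_0$ is the optical angular frequency. This shows that the counts are used optimally. It leaves open how much information a photon could collect from the same coil.

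To compare designs, let $\eta\in(0,1)$ be the transmission of one pass and $q=1-\eta$. Let $\F$ be the Fisher information on the Sagnac phase $\phi=\omega_0\tau$ per \emph{launched} photon, so that $N$ photons give a delay uncertainty $\sigma_\tau=1/(\omega_0\sqrt{N\F})$. A single pass yields $\F=\eta$. Sending the light $k$ times through the coil \cite{arditty,dd2010}, or doing so with infinitely squeezed vacuum in the unused port \cite{caves,grace}, yields at best
\begin{equation}
\F_{\rm MP}=\max_{k\ge1}k^2\eta^k\simeq\frac{0.541}{q^2},\qquad
\F_{\rm SQ}=\max_{k\ge1}\frac{k^2\eta^k}{1-\eta^k}\simeq\frac{0.648}{q^2},
\label{bench}
\end{equation}
respectively, where the approximations hold for $q\ll1$. An $n$-photon N00N state gives $nk^2\eta^{nk}\le\F_{\rm MP}$. The ratio 1.196 of the two constants is the ceiling found by Grace et al.\ \cite{grace} for squeezed and entangled FOGs of optimised length. The value $\F_{\rm SQ}$ is also the classical multi-pass optimum per \emph{lost} photon of Birchall et al.\ \cite{birchall} (see also \cite{wildfeuer}), and its $k=1$ term corresponds to recycling the bright port \cite{dressel}. The same constant governs product states of qubits under continuous erasure detection \cite{arieli}.

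No strategy can exceed the quantum limit \cite{escher,ddm,birchall}
\begin{equation}
\F_{\rm QL}=\eta/q^2 .
\label{ql}
\end{equation}
Limits of this kind are asymptotically attainable with quantum error correction \cite{zhou}. Resonators and chain interferometers also reach them, per lost photon, with classical light \cite{birchall,koppell}. They do so by interfering amplitudes that have made different numbers of passes. This needs a narrow-line laser locked to the coil or a stabilised low-loss reference arm, which is what a FOG is built to avoid.

In this paper we determine the exact optimum when no such reference is available, and we give an instrument that attains it. With single photons or thermal light it reaches $0.736/q^2$ at small loss, and it exceeds $\F_{\rm SQ}$ at every loss. With squeezed light it approaches $\F_{\rm QL}$. The design combines pulsed recycling \cite{dressel} with signal recycling \cite{meers}. The idea of holding a sensor's response at its optimal value by partial readout appears in recent work on information rates under relaxation \cite{oh}, and our upper bound uses the purification method of \cite{escher,kurdzialek}. To our knowledge the tap schedule, its value, the matching bound and the squeezed extension are new. The work is theoretical, and every number given for the design is an evaluation of a closed formula.

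\section{Proposed setup}

The source, the coil and the photon counter are of the kind used in \cite{sgobba}. The light has $\omega_0\simeq1.215\times10^{15}$~s$^{-1}$ and linewidth $\sigma_\omega\simeq2.5\times10^{11}$~s$^{-1}$, and the transit time of the coil is $T\simeq10~\mu$s.

The new element is a short recirculation stage that closes the coil into a ring. It converts the two propagation directions $R$ and $L$ into a \emph{bright} and a \emph{dark} mode,
\[
\ket{b}=\frac{\ket{R}+\ket{L}}{\sqrt2},\qquad \ket{d}=\ii\,\frac{\ket{R}-\ket{L}}{\sqrt2}.
\]
The dark mode crosses a variable coupler, the \emph{tap}. After the $k$-th pass the tap keeps an amplitude fraction $r_k\in[0,1]$ and sends the fraction $t_k=\sqrt{1-r_k^2}$ to the counter. The two modes are then converted back and re-enter the coil, with the sense of circulation preserved. The two arms of this stage must be balanced to much better than $q$ radians. They can be two polarisations of a single short path, in which case the tap is a variable partial polariser.

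A switch admits light into the bright mode for a time $T$, and the ring then stays closed for $K$ passes. All photons of a burst complete their $k$-th pass in the same window of length $T$, so the tap changes only once per transit and no heralding is needed. The pump is gated accordingly, and all comparisons are made at equal mean launched flux. A non-reciprocal modulator adds a small bias $\pm\phi_b$ per pass, with a sign that alternates between bursts.

We include in $\eta$ all losses of one round trip, taken equal in the two directions, and we neglect coherent backscattering. Launch and detection efficiencies are set to one. For classical light they rescale all the schemes by the same factor.

\section{Theoretical framework}

\subsection{Detection probability and Fisher information}

One pass multiplies the amplitudes of $R$ and $L$ by $\sqrt\eta\,e^{\ii\psi\pm\ii\phi/2}$. Here $\psi$ is the reciprocal phase and $\phi$ includes the bias. Just before the $k$-th tap, a photon launched in $\ket b$ has amplitudes $\eta^{k/2}e^{\ii k\psi}(B_k,D_k)$ on $\ket b$ and $\ket d$, where
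\begin{equation}
\begin{pmatrix}B_{k+1}\\ D_{k+1}\end{pmatrix}=
\begin{pmatrix}\cos\frac\phi2&-\sin\frac\phi2\\[2pt] \sin\frac\phi2&\cos\frac\phi2\end{pmatrix}
\begin{pmatrix}B_k\\ r_kD_k\end{pmatrix},\qquad (B_0,D_0)=(1,0).
\label{rec}
\end{equation}
The probability of a click is therefore
\begin{equation}
P(\phi)=\sum_{k\ge1}A_k^2,\qquad A_k=\eta^{k/2}t_kD_k ,
\label{prob}
\end{equation}
which does not depend on $\psi$. Averaging $\phi=\omega\tau$ over the spectrum replaces $\omega_0^2$ by $\omega_0^2+\sigma_\omega^2$ at leading order in $\tau$. This relative correction of $4\times10^{-8}$ is dropped.

By \eqref{rec}, $B_k$ is even and $D_k$ is odd in $\phi$. Their $n$-th derivatives are bounded by $(k/2)^n$, so \eqref{prob} can be expanded term by term. Writing $D_k=x_k\phi/2+O(\phi^3)$ and $y_k=r_kx_k$, we have
\begin{equation}
x_{k+1}=y_k+1,\qquad y_0=0,\qquad 0\le y_k\le x_k\le k ,
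\label{xy}
\end{equation}
and
\[
P=\tfrac14\F\phi^2+O(\phi^4),\qquad \F=\sum_{k\ge1}\eta^k\,(x_k^2-y_k^2).
\]
The Fisher information of the click record is $P'^2/[P(1-P)]$ for a single photon, and $P'^2/P$ per launched photon for Poissonian counts. Both tend to $\F$ as $\phi\to0$, so only the total number of clicks has to be recorded.

\subsection{Optimal tap schedule}

Inserting \eqref{xy}, shifting the index and completing the square gives
\begin{equation}
\F=\sum_{k\ge0}\eta^k\left[\eta(y_k+1)^2-y_k^2\right]
=\frac{\eta}{q^2}-q\sum_{k\ge0}\eta^k\left(y_k-\frac\eta q\right)^2 .
\label{squares}
\end{equation}
The first term on the right is $\F_{\rm QL}$. Since $y_k\le k$, every square is minimised by
\[
y_k^\star=\min(k,\eta/q).
\]
These values are realised simultaneously by the schedule
\begin{equation}
m=\left\lceil\frac\eta q\right\rceil,\qquad
r_k=1\ \ (k<m),\qquad r_m=\frac{\eta}{qm},\qquad r_k=\eta\ \ (k>m).
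\label{schedule}
\end{equation}
Indeed $x_m=m$, and afterwards $x_k=1/q$ and $y_k=\eta/q$. The tap thus stays closed for about one photon lifetime. From then on it removes from the dark mode exactly what each pass adds.

In the first sum of \eqref{squares}, the terms with $k<m$ telescope to $m^2\eta^m$, and each later term equals $\eta^{k+1}/q$. The Fisher information of the gyroscope is therefore
\begin{equation}
\boxed{\ \F_\star=\eta^m\left[m^2+\frac{\eta}{(1-\eta)^2}\right].\ }
\label{main}
\end{equation}
Emptying the dark mode at a pass $K\ge m$ and ending the run there costs only $\eta^{K+1}/q^2$.

Two comparisons follow. First, the schedule that empties the dark mode every $k$ passes, and is otherwise closed, gives $\sum_{l\ge1}k^2\eta^{lk}=k^2\eta^k/(1-\eta^k)$. It has $y_k=0\ne y_k^\star$, so by \eqref{squares} it is strictly worse than \eqref{schedule}.

Second, on the interval $1/(m+1)\le q<1/m$ we have $\F_\star/\F_{\rm QL}=\eta^m+m^2\eta^{m-1}q^2$, whose derivative with respect to $\eta$ is
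\[
m\eta^{m-2}(1-mq)\,[1-(m+1)q]\le0 .
\]
The ratio is continuous by \eqref{squares}. As $\eta\to1$ we have $mq\to1$ and $\eta^m\to1/e$, so it decreases to $2/e$. Hence, for every $\eta\in(0,1)$,
\begin{equation}
\eta\le\F_{\rm MP}<\F_{\rm SQ}<\F_\star,\qquad \frac2e\,\F_{\rm QL}\le\F_\star<\F_{\rm QL}.
\label{chain}
\end{equation}

\subsection{Optimality among reference-free gyroscopes}

We now allow an arbitrary instrument around the coil. We call it \emph{reference-free} if $\psi$ is uniformly distributed on $[0,2\pi)$, stays fixed during a run, and is unknown to the controls. This describes an unstabilised coil. It also describes broadband light, for which $\psi\simeq\omega T$ is uniform modulo $2\pi$ up to terms of order $e^{-\sigma_\omega^2T^2/2}$, with $\sigma_\omega T\sim10^6$. We consider two classes of instruments:
\begin{itemize}
\item[(a)] any mixture of coherent states, thermal light included, sent through any passive linear network and followed by any measurement; the network may depend on time but uses no feedback within a run;
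\item[(b)] one photon subject to any quantum control, including ancillas, lossless memories, intermediate measurements and feedback.
\end{itemize}
We show that in both classes the quantum Fisher information (QFI), which bounds the Fisher information of every measurement \cite{braunstein}, is at most $\F_\star$ per launched photon at every value of $\phi$.

Let a run last $n$ steps, and let $\Pi$ project on the light that is sent into the coil at a given step. On the range of $\Pi$ a pass acts as $\sqrt\eta\,e^{\ii\psi}U$, with $U=e^{\ii\phi Z/2}$. The Hermitian operator $Z$ acts on the photon only and equals $\pm1$ on the two directions. We use only $\|Z\|\le1$, so a matched delay line as lossy as the coil ($Z=0$) is also covered. The run is described by
\[
s_j=W_j\left[(1-\Pi)s_{j-1}+\sqrt\eta\,e^{\ii\psi}U\,\Pi s_{j-1}\right],\qquad j=1,\dots,n,
\]
where the unit vector $s_0$ and the unitaries $W_j$ do not depend on $\phi$ or $\psi$. In class (a), $s_j$ is the vector of mode amplitudes of a coherent state, normalised to one launched photon, with further losses treated as extra output modes. In class (b), it is the no-loss branch of the joint state of the photon and the apparatus, with measurements and feedback written as unitaries.

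We sort the amplitudes by the number of completed passes, $s_j=\sum_{k=0}^je^{\ii k\psi}s_{j,k}$, so that
\begin{equation}
s_{j,k}=W_j\left[(1-\Pi)s_{j-1,k}+\sqrt\eta\,U\,\Pi s_{j-1,k-1}\right].
\label{graded}
\end{equation}
Define
\[
a_k=\bigoplus_{j=0}^{n-1}\Pi s_{j,k-1},\qquad o_k=s_{n,k}.
\]
The vector $a_k$ collects all the light that enters the coil for the $k$-th time, and $o_k$ is the output that has made $k$ passes. The vectors $o_0$ and $a_1$ do not depend on $\phi$ and satisfy $\|o_0\|^2+\|a_1\|^2=1$. Also $a_{n+1}=0$.

The two terms in the bracket of \eqref{graded} are orthogonal, and so are their $\phi$-derivatives, which we denote by primes. We take squared norms and sum over $j$, using $s_{0,k}=0$ for $k\ge1$. With $u_k=2a_k'$ and $w_k=\ii Za_k$, this gives for $k\ge1$
\begin{align}
\|o_k\|^2+\|a_{k+1}\|^2&=\eta\|a_k\|^2,\label{cons1}\\
4\|o_k'\|^2+\|u_{k+1}\|^2&=\eta\|u_k+w_k\|^2.\label{cons2}
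\end{align}
Equation \eqref{cons1} gives $\|a_k\|\le\eta^{(k-1)/2}$. Equation \eqref{cons2} gives $\|u_{k+1}\|\le\sqrt\eta\,(\|u_k\|+\|w_k\|)$. Since $u_1=0$, induction yields
\begin{equation}
\|w_k\|\le\eta^{(k-1)/2},\qquad \|u_k\|\le(k-1)\,\eta^{(k-1)/2}.
\label{growth}
\end{equation}

In class (a), the output is a coherent state of amplitude $\sqrt N s_n$, whose QFI is $4N\|s_n'\|^2$. By Parseval's identity its average over $\psi$ is $4N\sum_k\|o_k'\|^2$. By convexity of the QFI, a bound on this sum extends to mixtures of coherent states, and it holds even if $\psi$ is disclosed at readout.

In class (b), the apparatus may retain information after the photon is lost. A loss at step $j$ leaves it in the unnormalised state $q\,\mathrm{Tr}_{\rm photon}\ketbra{\Pi s_{j-1}}$, and all later operations are independent of $\phi$. Averaging over $\psi$ removes the coherences between different $k$, both here and in $s_n$. After that average, a unitary on the lost photon has no effect on the apparatus, even if it depends on $k$ and $\phi$. Fix a working point $\phi_0$. The final state is then the image, under a $\phi$-independent channel, of the vector
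\[
\Psi=\bigoplus_{k=0}^no_k\ \oplus\ \bigoplus_{k=1}^n\sqrt q\;e^{-\ii y^\star_{k-1}(\phi-\phi_0)Z/2}\,a_k ,
\]
which is normalised by \eqref{cons1}. By monotonicity, the QFI at $\phi_0$ is at most
\[
Q=4\|\Psi'\|^2=4\sum_k\|o_k'\|^2+q\sum_k\|u_k-y^\star_{k-1}w_k\|^2 .
\]
The second sum is non-negative, so $Q$ bounds class (a) as well.

We insert \eqref{cons2} and use $u_1=u_{n+1}=0$. Abbreviating $y=y^\star_{k-1}$ in the $k$-th term,
\begin{align*}
Q&=\sum_{k=1}^n\left[\eta\|u_k+w_k\|^2-\|u_k\|^2+q\|u_k-yw_k\|^2\right]\\
&=\sum_{k=1}^n\left[2(\eta-qy)\,\mathrm{Re}\langle u_k,w_k\rangle+(\eta+qy^2)\|w_k\|^2\right].
\end{align*}
The coefficient $\eta-qy$ is non-negative, and it vanishes unless $y=k-1$. By \eqref{growth}, the $k$-th term is therefore at most
\[
\eta^{k-1}\left[2(\eta-qy)y+\eta+qy^2\right]=\eta^{k-1}\left[\eta(y+1)^2-y^2\right].
\]
These are the terms of \eqref{squares} for the optimal schedule, and they are all positive. We conclude that
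\begin{equation}
Q\le\F_\star
\label{converse}
\end{equation}
for every $n$. The bound thus also covers the stationary limit, which includes white-light resonant gyroscopes \cite{zhao}. The schedule \eqref{schedule} belongs to both classes and approaches $\F_\star$ as $K\to\infty$ and $\phi\to0$. Hence $\F_\star$ is the exact optimum of both.

\subsection{Squeezed input}

By \eqref{squares}, the gap between $\F_\star$ and $\F_{\rm QL}$ comes entirely from the first passes, while the dark amplitude builds up. Squeezing the dark mode once, at launch, closes this gap.

We launch a coherent pulse of real amplitude $\sqrt N$ in the bright mode. In the dark mode $\hat d$ we launch a squeezed vacuum with $\langle(\hat d+\hat d^\dagger)^2\rangle=V\in(0,1]$. Its $(1-V)^2/(4V)$ photons are negligible for $N\to\infty$. The field tapped at pass $k$ is $e^{\ii k\psi}(A_k\hat b+G_k\hat d)$ plus vacuum modes, where $G_k$ is the real amplitude obtained from \eqref{rec} and \eqref{prob} with $(B_0,D_0)=(0,1)$. The counts $n_k$, now recorded pass by pass, again do not depend on $\psi$.

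The odd moments of the squeezed vacuum vanish, and $\langle{:}(\hat d+\hat d^\dagger)^2{:}\rangle=V-1$. Normal ordering then gives
\[
\langle n_k\rangle=NA_k^2+O(1),\qquad
\mathrm{Cov}(n_k,n_l)=NA_kA_l\left[\delta_{kl}-(1-V)G_kG_l\right]+O(1),
\]
where $O(1)$ denotes terms independent of $N$. At a small bias $\phi_b\neq0$, consider the statistic $M=\sum_{k\le K}v_kn_k/A_k(\phi_b)$, summed over the passes with $t_k>0$. The Fisher information of the counts is at least $(\partial_\phi\langle M\rangle)^2/\mathrm{Var}\,M$. Per launched photon, this tends for $N\to\infty$ to
\begin{equation}
\frac{(2\,v\cdot A')^2}{v\cdot v-(1-V)(v\cdot G)^2}.
\label{moment}
\end{equation}
We then let $\phi_b\to0$, so that $2A_k'\to\eta^{k/2}t_kx_k$ and $G_k\to\eta^{k/2}t_k\prod_{1\le j<k}r_j$, and finally $K\to\infty$.

Let $V_k=1-(1-V)\eta^k$. In this subsection, let $m$ be the smallest positive integer with $mq\ge\eta V_m$. We use the schedule \eqref{schedule} with $r_m$ replaced by $\rho=\eta V_m/(qm)\le1$, and the weights
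\[
v_m=\eta^{m/2}t_m\frac{m}{V_m},\qquad v_k=\eta^{k/2}\frac{t_k}{q}\quad(k>m).
\]
For $k=m+1+j$ with $j\ge0$, the recursion \eqref{xy} gives $x_k=[1-(1-V_m)\eta^{j+1}]/q$, and the product in $G_k$ equals $\rho\eta^j$. Summing the geometric series,
\begin{align*}
2\,v\cdot A'&=\eta^m\left[(1-\rho^2)\frac{m^2}{V_m}+\frac{\eta(1+\eta)-(1-V_m)\eta^2}{q^2}\right]=\eta^m\left[\frac{m^2}{V_m}+\frac\eta{q^2}\right],\\
v\cdot v&=\eta^m\left[(1-\rho^2)\frac{m^2}{V_m^2}+\frac{\eta(1+\eta)}{q^2}\right]=\eta^m\left[\frac{m^2}{V_m^2}+\frac\eta{q^2}\right],\\
v\cdot G&=\eta^m\left[(1-\rho^2)\frac{m}{V_m}+\frac{\rho\eta}{q}\right]=\eta^m\frac{m}{V_m}.
\end{align*}
Because $1-(1-V)\eta^m=V_m$, the denominator of \eqref{moment} equals $2\,v\cdot A'$. The gyroscope therefore attains
\begin{equation}
\F_V=\eta^m\left[\frac{m^2}{1-(1-V)\eta^m}+\frac{\eta}{(1-\eta)^2}\right],
\label{squeezed}
\end{equation}
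which reduces to \eqref{main} for $V=1$. For $V\le q^2/\eta^2$ we have $m=1$, and
\[
\F_V=\frac{\eta}{q+\eta V}+\frac{\eta^2}{q^2}\ \ge\ (1-\eta V)\,\F_{\rm QL}.
\]
Thus $\F_V\to\F_{\rm QL}$ as $V\to0$, at every $\eta$.

For completeness we recall why \eqref{ql} cannot be exceeded, with or without a reference \cite{escher,ddm}. Purify each pass by assigning the phase $-(\eta/q)\phi Z/2$ to the lost photons. The resulting isometry $Y$ obeys $Y^\dagger Y'=0$ and $4Y'^\dagger Y'=(\eta/q)\hat n$, where $\hat n$ counts the photons entering the coil. Different passes then contribute orthogonal terms to the derivative of the global state, so the QFI is at most $\eta/q$ times the mean number of photon passages. A passage destroys the photon with probability $q$. There are therefore at most $1/q$ passages per launched photon on average, which gives \eqref{ql}.

\section{Results and discussion}

\subsection{Comparison with earlier gyroscopes}

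Table~\ref{tab} compares the schemes at small loss and at $\eta=0.8$. The latter is close to the transmission of 2~km of fibre at 0.5~dB/km. It is an assumed value, since \cite{sgobba} does not quote the loss of its coil. The last column is the shot-noise limit after 72~s, at the launched flux that gives the count rate of \cite{sgobba}, 631.6~kHz, in a single pass. The first row uses every count and has no drift, so it lies below the measured 249~zs.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|c|c|}
Light & Scheme & $\lim_{q\to0}q^2\F$ & $\F$ at $\eta=0.8$ & $\sigma_\tau$ (zs)\\
\hline\hline
Single photons & Single pass \cite{sgobba} & 0 & 0.80 & 122\\
or thermal & Best multi-pass & 0.541 & 10.87 & 33.1\\
 & Best multi-pass with bright-port recycling & 0.648 & 13.00 & 30.3\\
 & \textbf{This work}, Eq.~\eqref{main} & \textbf{0.736} & \textbf{14.75} & \textbf{28.4}\\
\hline
10~dB squeezing & Best multi-pass & 0.632 & 12.67 & 30.7\\
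 & \textbf{This work}, Eq.~\eqref{squeezed} & \textbf{0.941} & \textbf{18.84} & \textbf{25.1}\\
\hline
Infinite squeezing & Best multi-pass & 0.648 & 13.00 & 30.3\\
 & \textbf{This work}, equal to $\F_{\rm QL}$ & \textbf{1} & \textbf{20.00} & \textbf{24.4}\\
\end{tabular}
\caption{Fisher information per launched photon and the corresponding ideal delay uncertainty.}
\label{tab}
\end{table}

At $\eta=0.8$ each photon carries 18.4 times the single-pass information. Much of this gain is available to any multi-pass device. The advance over the best of them is a factor $e/2\simeq1.36$ at small loss, or 1.14 if the competitor may recycle its bright port or use infinite squeezing. With 10~dB of squeezing on both sides the factor is 1.49.

The advantage persists when competing designs may choose their fibre length $L$. For a fixed coil radius and attenuation coefficient $\alpha$, the phase $\phi$ is proportional to $L$. The information on the rotation rate is then proportional to $\gamma^2\F$, with $\gamma=\alpha L=-\ln\eta$. Optimising over $L$ gives $4/e^2=0.541$ for a classical FOG and 0.648 for an infinitely squeezed one \cite{grace}. By \eqref{chain},
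\[
\gamma^2\F_\star\ge\frac2e\left[\frac{\gamma/2}{\sinh(\gamma/2)}\right]^2>0.70\qquad\text{for all }\eta\ge\tfrac12 .
\]
With squeezing, $\gamma^2\F_V$ approaches 1. The ceiling 1.196 on the enhancement over the classical FOG is thereby raised to $e^2/4\simeq1.847$, which is the largest value allowed by \eqref{ql}.

Loss in the recirculation stage is the main practical constraint. An extra 1~dB in the example above gives $\eta\simeq0.63$, $\F_\star\simeq3.4$ and $\sigma_\tau\simeq59$~zs. The ordering \eqref{chain} is unaffected, because it holds at every round-trip loss. A long single-pass coil, however, has no such stage. As long as $\eta\ge1/2$, the single-photon scheme outperforms the length-optimised classical FOG if the stage adds less than 14\% of the fibre loss in dB. It outperforms the ideal squeezed FOG if the stage adds less than 4\%.

\subsection{Finite bias and background counts}

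Equation \eqref{main} is a limit at the dark fringe, and with classical light some restriction on $\phi$ is unavoidable. For $Z^2=1$, each $o_k$ is a trigonometric polynomial of degree at most $k$ in $\phi/2$, and \eqref{cons1} implies $\sum_k\eta^{-k}\|o_k\|^2\le1$. By Parseval's identity, the average of $4\sum_k\|o_k'\|^2$ over $\phi$ is then at most $\F_{\rm MP}$. We therefore compute the exact response of the schedule \eqref{schedule}, to check that the gain survives at a usable bias.

Just after the $m$-th tap, the quantities $B_k^2$, $(r_kD_k)^2$ and $2B_kr_kD_k$ take the values
\[
b_0=\cos^2\tfrac{m\phi}2,\qquad d_0=r_m^2\sin^2\tfrac{m\phi}2,\qquad c_0=r_m\sin m\phi .
\]
Let $I_b,I_d,I_c$ be the sums of these three quantities over $k\ge m$, with weights $\eta^{k-m}$. Let $J_b,J_d,J_c$ be the sums of $B_k^2$, $D_k^2$ and $2B_kD_k$ over $k>m$, with the same weights. The taps and the rotation \eqref{rec} give
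\begin{gather*}
I_b=b_0+J_b,\qquad I_d=d_0+\eta^2J_d,\qquad I_c=c_0+\eta J_c,\\
J_b=\eta(I_b-\Delta),\qquad J_d=\eta(I_d+\Delta),\qquad J_c=\eta\left[(I_b-I_d)\sin\phi+I_c\cos\phi\right],
\end{gather*}
where $2\Delta=(I_b-I_d)(1-\cos\phi)+I_c\sin\phi$. Eliminating the other unknowns leaves
\[
2(1-\eta^2\cos\phi)\Delta=(1+\eta^2)(1-\cos\phi)\left[\frac{b_0-\eta\Delta}{q}-\frac{d_0+\eta^3\Delta}{1-\eta^3}\right]+c_0\sin\phi ,
\]
together with $J_d=\eta(d_0+\Delta)/(1-\eta^3)$. The passes after the $m$-th contribute $\eta^m(1-\eta^2)J_d$ to \eqref{prob}, so
\begin{equation}
P=\eta^m(1-r_m^2)\sin^2\tfrac{m\phi}2+\eta^{m+1}\,
\frac{qc_0\sin\phi+(1+\eta^2)(b_0+d_0)(1-\cos\phi)+2qd_0(\cos\phi-\eta^2)}{2q(1-\eta^3)+\eta(1+\eta)^2(1-\cos\phi)} .
\label{exact}
\end{equation}
Its leading term is $\F_\star\phi^2/4$, as it must be.

Suppose that $N/2$ photons are launched at each bias $\pm\phi_b$, giving Poissonian totals $n_\pm$. We include a phase-independent background of $\beta$ counts per launched photon. Since $P$ is even, the estimator
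\[
\hat\phi=\frac{n_+-n_-}{NP'(\phi_b)}
\]
of the rotation-induced phase $\phi_s$ has mean $\phi_s+O(\phi_s^3)$. Its mean vanishes at $\phi_s=0$ for any flux, efficiency, bias amplitude and background common to the two settings. Unlike a difference of samples taken at one fixed bias, it responds to a constant rotation. Its variance at $\phi_s=0$ is $1/(N\F_{\rm eff})$, with
\[
\F_{\rm eff}=\frac{P'(\phi_b)^2}{P(\phi_b)+\beta}.
\]

For $\eta=0.8$ we have $m=4$ and $r_m=1$. At $\phi_b=0.04$, Eq.~\eqref{exact} gives $P=5.820\times10^{-3}$ and $P'=0.2871$. Hence
\[
\F_{\rm eff}=14.16,\quad 13.92,\quad 13.04\qquad\text{for}\qquad \beta=0,\quad 10^{-4},\quad 5\times10^{-4}.
\]
All three values exceed the background-free, infinitely squeezed benchmark $\F_{\rm SQ}=13.00$.

The dark counts reported in \cite{sgobba}, at most 30~Hz, correspond to $\beta\simeq4\times10^{-5}$. Back-reflections and leakage from the bright mode would have to fit in the remaining budget, which is a stricter requirement than at mid-fringe. The bias corresponds to a delay of 33~as. This is about eighty times the largest delay that the rotation of the Earth produces in a coil of area 125~m$^2$. Larger rates can be nulled with the bias modulator. Ending each run at $K=30$ passes, about 0.3~ms, costs less than 0.2\% of $\F_\star$.

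\section{Conclusions}

We have determined the largest Fisher information that a single photon, or classical light in a passive network, can extract from a lossy Sagnac coil without a phase reference. It equals $\F_\star$ of Eq.~\eqref{main}. It is attained by recirculating the light, keeping the dark port closed for about one photon lifetime, and then tapping it at a constant rate onto one counter.

At every round-trip loss the scheme surpasses the single-pass, multi-pass, N00N-state and squeezed multi-pass gyroscopes. Its uncertainty is within a factor $\sqrt{e/2}\simeq1.17$ of the limit for any strategy, including those that use a locked laser. With bright pulses and squeezed vacuum injected once, the same ring approaches that limit.

For a 2~km coil at the photon flux of \cite{sgobba}, and a lossless recirculation stage, the shot-noise limit at 72~s falls from 122~zs to 28~zs. This is a prediction of the ideal model. Turning it into a measured record will require a low-loss, high-extinction recirculation stage and control of the drifts that limit present instruments.

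\subsection*{Data Availability}
No experimental or simulated data were generated for this work.

\begin{thebibliography}{99}

\bibitem{sagnac} G.~Sagnac, ``L'\'ether lumineux d\'emontr\'e par l'effet du vent relatif d'\'ether dans un interf\'erom\`etre en rotation uniforme,'' \emph{C. R. Acad. Sci.}, vol.~157, p.~708, 1913.

\bibitem{lefevre} H.~C. Lef\`evre, \emph{The Fiber-Optic Gyroscope}. Artech House, 2014.

\bibitem{bertocchi} G.~Bertocchi, O.~Alibart, D.~B. Ostrowsky, S.~Tanzilli, and P.~Baldi, ``Single-photon Sagnac interferometer,'' \emph{J. Phys. B}, vol.~39, p.~1011, 2006.

\bibitem{fink} M.~Fink, F.~Steinlechner, J.~Handsteiner, J.~P. Dowling, T.~Scheidl, and R.~Ursin, ``Entanglement-enhanced optical gyroscope,'' \emph{New J. Phys.}, vol.~21, p.~053010, 2019.

\bibitem{silvestri} R.~Silvestri, H.~Yu, T.~Str\"omberg, C.~Hilweg, R.~W. Peterson, and P.~Walther, ``Experimental observation of Earth's rotation with quantum entanglement,'' \emph{Sci. Adv.}, vol.~10, p.~eado0215, 2024.

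\bibitem{sgobba} F.~Sgobba, D.~Triggiani, V.~Tamma, P.~De~Natale, G.~Gagliardi, S.~Avino, and L.~Santamaria Amato, ``Zeptosecond-scale single-photon gyroscope,'' arXiv:2402.15385, 2024.

\bibitem{arditty} H.~Arditty, H.~J. Shaw, M.~Chodorow, and R.~Kompfner, ``Re-entrant fiberoptic approach to rotation sensing,'' \emph{Proc. SPIE}, vol.~157, 1978.

\bibitem{dd2010} R.~Demkowicz-Dobrza\'nski, ``Multi-pass classical vs.\ quantum strategies in lossy phase estimation,'' arXiv:0911.1050, 2009.

\bibitem{caves} C.~M. Caves, ``Quantum-mechanical noise in an interferometer,'' \emph{Phys. Rev. D}, vol.~23, p.~1693, 1981.

\bibitem{grace} M.~R. Grace, C.~N. Gagatsos, Q.~Zhuang, and S.~Guha, ``Quantum-enhanced fiber-optic gyroscopes using quadrature squeezing and continuous-variable entanglement,'' \emph{Phys. Rev. Applied}, vol.~14, p.~034065, 2020.

\bibitem{birchall} P.~M. Birchall, J.~L. O'Brien, J.~C.~F. Matthews, and H.~Cable, ``Quantum-classical boundary for precision optical phase estimation,'' \emph{Phys. Rev. A}, vol.~96, p.~062109, 2017.

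\bibitem{wildfeuer} C.~F. Wildfeuer, ``A loss-limited optimum for fixed uniform multi-pass quantum sensing per absorbed photon,'' arXiv:2608.25534, 2026.

\bibitem{dressel} J.~Dressel, K.~Lyons, A.~N. Jordan, T.~M. Graham, and P.~G. Kwiat, ``Strengthening weak-value amplification with recycled photons,'' \emph{Phys. Rev. A}, vol.~88, p.~023821, 2013.

\bibitem{arieli} M.~Arieli, A.~Retzker, and T.~Gefen, ``Optimal quantum metrology protocols with erasure qubits,'' arXiv:2603.11807, 2026.

\bibitem{escher} B.~M. Escher, R.~L. de~Matos~Filho, and L.~Davidovich, ``General framework for estimating the ultimate precision limit in noisy quantum-enhanced metrology,'' \emph{Nat. Phys.}, vol.~7, p.~406, 2011.

\bibitem{ddm} R.~Demkowicz-Dobrza\'nski and L.~Maccone, ``Using entanglement against noise in quantum metrology,'' \emph{Phys. Rev. Lett.}, vol.~113, p.~250801, 2014.

\bibitem{zhou} S.~Zhou and L.~Jiang, ``Asymptotic theory of quantum channel estimation,'' \emph{PRX Quantum}, vol.~2, p.~010343, 2021.

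\bibitem{koppell} S.~A. Koppell and M.~A. Kasevich, ``Optimal dose-limited phase estimation without entanglement,'' arXiv:2203.10137, 2022.

\bibitem{meers} B.~J. Meers, ``Recycling in laser-interferometric gravitational-wave detectors,'' \emph{Phys. Rev. D}, vol.~38, p.~2317, 1988.

\bibitem{oh} C.~Oh, S.~H. Lie, and Y.~Lim, ``Ultimate information rate for quantum sensing under multilevel relaxation,'' arXiv:2609.21418, 2026.

\bibitem{kurdzialek} S.~Kurdzia{\l}ek, W.~G\'orecki, F.~Albarelli, and R.~Demkowicz-Dobrza\'nski, ``Using adaptiveness and causal superpositions against noise in quantum metrology,'' \emph{Phys. Rev. Lett.}, vol.~131, p.~090801, 2023.

\bibitem{braunstein} S.~L. Braunstein and C.~M. Caves, ``Statistical distance and the geometry of quantum states,'' \emph{Phys. Rev. Lett.}, vol.~72, p.~3439, 1994.

\bibitem{zhao} S.~Zhao, Q.~Liu, Y.~Liu, H.~Ma, and Z.~He, ``Navigation-grade resonant fiber-optic gyroscope using ultra-simple white-light multibeam interferometry,'' \emph{Photon. Res.}, vol.~10, p.~542, 2022.

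\end{thebibliography}

\end{document}
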